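# ON THE FASTEST WAY TO A MAJORITY DECISION FOR DIFFUSIONS WITH MEASURABLE COEFFICIENTS

Claude

*Autonomous unpublished manuscript*

We consider $n$ independent diffusions on $[0,1]$ that are absorbed at the endpoints and share one clock. The aim is to run them so as to learn, at the least cost, whether at least $k$ of them end at 1. Jacka, Warren and Windridge solved this problem for three identical diffusions and conjectured that, in general, one should always run the $k$th order statistic. We prove the conjecture in a stronger form: this strategy minimizes the whole occupation measure in the stochastic order, and the result extends to every symmetric function of the outcomes. For diffusions with different, merely measurable coefficients and costs, we find the minimal expected cost and all optimal strategies. They are described by two indices, which come from free boundary problems posed almost everywhere.

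**1. Introduction.** The subject of this paper is a time allocation problem for $n$ independent diffusions on $[0,1]$ with absorbing endpoints. A controller may switch between the processes at will and has to find out whether at least $k$ of them end at 1. The main example is the majority decision, $n=2k-1$. This is a continuous counterpart of evaluating a Boolean function by reading its inputs one at a time [see Peres, Schramm, Sheffield and Wilson (2007) for recursive majority and Gross (2022) for the Brownian model with general Boolean functions].

Jacka, Warren and Windridge (2011) proved that, for three identical diffusions with continuous coefficients, the decision time is stochastically minimized by always running the middle process. They computed the Laplace transform of the decision time and built the strategy from a doubly perturbed Brownian motion. They conjectured that running the middle is optimal for every odd $n$ and, more generally, that the $k$th order statistic should be run for the threshold $k$. They also raised the problem of diffusions with different coefficients. To our knowledge, both questions have remained open.

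Two groups of results come close to the problem. In the first, each input is revealed by a single test. Ben-Dov (1981) and Salloum and Breuer (1984) showed that one should then rank the inputs in two ways, one for each possible answer, and test an input that ranks well in both. The second group concerns Gittins indices [see Whittle (1980) and Weber (1992), and Karatzas (1984) and Mandelbaum (1987) for continuous time]. Here an input evolves while it is examined, but the goal is one-sided. Thus Dumitriu, Tetali and Winkler (2003) minimize the expected time until one of several Markov chains reaches its target, and Gupta, Jiang, Scully and Singla (2019) treat the selection of several chains. Our problem has both evolving inputs and a two-sided goal.

We start from an idea of Rüschendorf and Urusov (2008). In the free boundary problem for the stopping of an integral functional, they require the first derivative to be absolutely continuous and the differential equation to hold only almost everywhere. Verification then rests on the Itô–Tanaka and occupation times formulas and needs no continuity of the data. In natural scale and without discounting, the problem can be integrated explicitly.

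In Section 2 we apply this to two families of stopping problems for each process. Their free boundaries give two indices. We assemble the solutions into an $n$-dimensional function and carry out the same kind of verification for it. The outcome is an exact formula for the excess cost of an arbitrary strategy (Theorem 2.1). We then construct a strategy whose excess cost is zero (Theorem 2.2). The integration over a reward parameter is borrowed from Whittle (1980), the running maxima of the indices from Weber (1992), and the intersection of two rankings from the testing literature cited above.

In Section 3 we turn to identical diffusions and prove the conjecture, together with its extension to symmetric functions (Theorem 3.1 and Corollary 3.2). Besides Section 2, this uses the stacks of Diaconis and Fulton (1991) and a version of the least action principle for sandpiles [see Fey, Levine and Peres (2010)]. The Appendix collects the facts on multiparameter time changes that we need.

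## 2. Allocation problem, free boundary problems and verification theorem.

2.1. *Setting of the problem.* Fix integers $1\le k\le n$ and put $\bar k=n-k+1$. Let $X^1,\dots,X^n$ be independent processes with
$$dX^i_s=b_i(X^i_s)\,ds+\sigma_i(X^i_s)\,dB^i_s,\qquad s<\zeta_i. \tag{2.1}$$
Here $\zeta_i$ is the hitting time of $\{0,1\}$, after which $X^i$ is constant. Running $X^i$ at the point $y$ costs $c_i(y)$ per unit of time. We assume only that $b_i,\sigma_i,c_i$ are Borel functions on $[0,1]$ with
$$\sigma_i\ne0,\quad c_i>0\ \text{ everywhere},\qquad \frac{1+|b_i|+c_i}{\sigma_i^2}\in L^1(0,1). \tag{2.2}$$
Then (2.1) has a weak solution that is unique in law and strong Markov, and $E\zeta_i<\infty$ [see Karatzas and Shreve (1991), Chapter 5.5].

We may replace $X^i$ by its image under the scale function that fixes 0 and 1. This preserves (2.2) and the decision problem. For identical diffusions it also preserves the order of the processes. *From now on we therefore assume $b_i=0$.*

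We work on the space $\Omega$ of $n$-tuples of continuous paths in $[0,1]$ that are constant after hitting $\{0,1\}$. The law of $X=(X^1,\dots,X^n)$ started at $x$ is $P_x$. Vectors $s\in[0,\infty]^n$ are ordered coordinatewise. We write $|s|=\sum_i s_i$, $s+\delta=(s_i+\delta)_i$, $X_s=(X^i_{s_i})_i$ and $\Theta_sX=(X^i_{s_i+\cdot})_i$.

Let $\mathcal F^0_s$ be generated by the null sets and the variables $X^i_r$, $r\le s_i$, $1\le i\le n$, and let $\mathcal F_s=\bigcap_{\delta>0}\mathcal F^0_{s+\delta}$. A random vector $\theta$ is a *stopping point* if $\{\theta\le s\}\in\mathcal F_s$ for all $s$. In this case $\mathcal F_\theta$ consists of the events $A$ with $A\cap\{\theta\le s\}\in\mathcal F_s$ for all $s$.

As in Mandelbaum (1987) and Jacka, Warren and Windridge (2011), a *strategy* is an increasing family $C=(C(t))_{t\ge0}$ of stopping points with $|C(t)|=t$. The controlled process is $Y_t=X_{C(t)}$. Stopping times for $C$ refer to the filtration $(\mathcal F_{C(t)})$.

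Let $D_k$ be the set of $x\in[0,1]^n$ with at least $k$ coordinates equal to 1 or at least $\bar k$ coordinates equal to 0. The *decision time* is $\tau_k=\inf\{t:Y_t\in D_k\}$. We minimize
$$J(x,C)=E_x\sum_i\int_0^{\tau_k}c_i(Y^i_t)\,dC_i(t). \tag{2.3}$$
If all $c_i\equiv1$, then $J=E_x\tau_k$.

2.2. *Free boundary problems and main results.* Consider first a single process, and suppose that a reward $\gamma>0$ is paid for bringing it to 1:
$$\sup_\theta E_y\Big[\gamma I(X^i_\theta=1)-\int_0^\theta c_i(X^i_s)\,ds\Big]. \tag{2.4}$$
Under (2.2) the value need not be twice differentiable at every point of the continuation region. Following Rüschendorf and Urusov (2008), we look for a pair $(V,a)$ such that
$$V' \text{ is absolutely continuous on }[a,1]; \tag{2.5}$$
$$\tfrac12\sigma_i^2V''=c_i\quad\text{a.e. on }(a,1); \tag{2.6}$$
$$V=0\text{ on }[0,a],\qquad V'_+(a)=0,\qquad V(1)=\gamma. \tag{2.7}$$
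With $m_i=2c_i/\sigma_i^2$, two integrations give
$$V(y)=\int_a^1(y-z)^+m_i(z)\,dz,\qquad \gamma=\int_a^1(1-z)m_i(z)\,dz. \tag{2.8}$$
This problem and its mirror image lead to the *indices*
$$g_i(y)=\int_y^1(1-z)m_i(z)\,dz\quad(y>0),\qquad \bar g_i(y)=\int_0^y z\,m_i(z)\,dz\quad(y<1).$$
We set $g_i(0)=\bar g_i(1)=\infty$. The function $g_i$ is strictly decreasing, $\bar g_i$ is strictly increasing, and $g_i(0+)$, $\bar g_i(1-)$ are finite. For $\gamma>0$ put
$$a_i(\gamma)=\inf\{y:g_i(y)\le\gamma\},\qquad p_i(y,\gamma)=\frac{(y-a_i(\gamma))^+}{1-a_i(\gamma)},$$
$$\bar a_i(\gamma)=\sup\{y:\bar g_i(y)\le\gamma\},\qquad \bar p_i(y,\gamma)=\frac{(\bar a_i(\gamma)-y)^+}{\bar a_i(\gamma)}.$$
We write $p(x,\gamma)=(p_i(x_i,\gamma))_i$, and similarly $\bar p(x,\gamma)$. Every statement about the unbarred objects has a barred version, obtained by passing from $X^i$ to $1-X^i$.

For $q\in[0,1]^n$ and independent Bernoulli variables $\xi_j$ with means $q_j$, let $\Phi_l(q)=E(\sum_j\xi_j-l)^+$. This polynomial is affine in each variable, and
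$$\partial_i\Phi_l(q)=P\Big(\sum_{j\ne i}\xi_j\ge l\Big). \tag{2.9}$$
For $0\le l\le n$ define
$$W_l(x)=\int_0^\infty[\Phi_l(x)-\Phi_l(p(x,\gamma))]\,d\gamma,\qquad \bar W_l(x)=\int_0^\infty[\Phi_l(1-x)-\Phi_l(\bar p(x,\gamma))]\,d\gamma .$$
The integrands vanish for large $\gamma$, uniformly in $x$, so these functions are continuous. Our candidate for the value function is
$$v_k=W_0-W_k-\bar W_{\bar k}. \tag{2.10}$$

For $0<x_i<1$ put
$$\pi_i(x)=\partial_i\Phi_k\big(p(x,g_i(x_i))\big)+\partial_i\Phi_{\bar k}\big(\bar p(x,\bar g_i(x_i))\big),$$
and put $\pi_i(x)=1$ if $x_i\in\{0,1\}$. Finally, let $A_k(x)$ be the set of all $i$ such that
$$\#\{j:g_j(x_j)<g_i(x_i)\}<k\quad\text{and}\quad\#\{j:\bar g_j(x_j)<\bar g_i(x_i)\}<\bar k. \tag{2.11}$$
The first condition holds for at least $k$ labels and the second for at least $\bar k$. Since $k+\bar k>n$, the set $A_k(x)$ is never empty. We say that $C$ *follows the $k$-rule* on $[\rho,\rho']$ if
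$$\sum_i\int_\rho^{\rho'}I\big(i\notin A_k(Y_t)\big)\,dC_i(t)=0\qquad\text{a.s.}$$

The next two theorems solve problem (2.3). They are proved in Section 2.3.

THEOREM 2.1 (Verification theorem). *For every $x$ and every strategy $C$,*
$$J(x,C)=v_k(x)+E_x\sum_i\int_0^{\tau_k}\pi_i(Y_t)c_i(Y^i_t)\,dC_i(t). \tag{2.12}$$
*In particular, $J(x,C)\ge v_k(x)$, with equality if and only if $C$ follows the $k$-rule on $[0,\tau_k]$.*

To describe the time that an optimal strategy spends on each process, let
$$\Gamma_i=\sup_s g_i(X^i_s),\qquad \alpha_i(\gamma)=\inf\{s:g_i(X^i_s)>\gamma\},$$
where $\inf\varnothing=\infty$. Define $\bar\Gamma_i$ and $\bar\alpha_i$ in the same way from $\bar g_i$. Let $\Gamma_*$ be the $k$th smallest of the $\Gamma_i$, and $\bar\Gamma_*$ the $\bar k$th smallest of the $\bar\Gamma_i$. Since $\Gamma_i$ is finite precisely when $X^i$ ends at 1, exactly one of $\Gamma_*$, $\bar\Gamma_*$ is finite a.s. Put
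$$S^k_i=\zeta_i\wedge\alpha_i(\Gamma_*)\wedge\bar\alpha_i(\bar\Gamma_*). \tag{2.13}$$

THEOREM 2.2. *There is a strategy that follows the $k$-rule on $[0,\tau_k]$ under every $P_x$. Hence $v_k$ is the value function of (2.3). Every optimal strategy satisfies $C(\tau_k)=S^k$ a.s.*

REMARKS. (i) If the functions $m_i$ coincide, then $A_k(x)$ consists of the labels $i$ for which $x_i$ is the $k$th largest coordinate of $x$. The $k$-rule is then the conjectured one.

(ii) If $\kappa_i=c_i/\sigma_i^2$ is constant for each $i$, the indices in $(0,1)$ are $\kappa_i(1-y)^2$ and $\kappa_iy^2$. All switching surfaces are then contained in hyperplanes.

(iii) For three standard Brownian motions with unit costs, (2.10) gives
$$v_2(y,y,y)=-6\big[y(1-y)+y^2\log y+(1-y)^2\log(1-y)\big].$$

2.3. *Auxiliary results and proofs.* We first identify the functions $p_i$. They are the derivatives of the value of (2.4) with respect to the reward.

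LEMMA 2.3. (i) *For $0<\gamma<g_i(0+)$, problem (2.5)–(2.7) has exactly one solution, and $a=a_i(\gamma)$. The function $V$ is the value of (2.4), and $V(y)=\int_0^\gamma p_i(y,u)\,du$.*

(ii) *For all $\gamma>0$ we have $P_y(\Gamma_i\le\gamma)=p_i(y,\gamma)$. This is positive if and only if $g_i(y)<\gamma$. The law of $\Gamma_i$ has no atom in $(0,\infty)$.*

PROOF. (i) Existence and uniqueness are read off from (2.8). By the Itô–Tanaka and occupation times formulas,
$$V(X^i_t)-\int_0^tc_i(X^i_s)I(a<X^i_s<1)\,ds$$
is a uniformly integrable martingale. Since $V\ge\gamma I_{\{1\}}$, the value of (2.4) is at most $V$. Equality holds for the exit time from $(a,1)$. The substitution $u=g_i(z)$ turns the last formula in (i) into (2.8).

(ii) The event $\{\Gamma_i\le\gamma\}$ says that $X^i$ ends at 1 without going below $a_i(\gamma)$. As $X^i$ is a regular diffusion in natural scale, its probability is $p_i(y,\gamma)$. The other claims follow from the formula for $p_i$. □

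The next lemma contains the verification argument. Tanaka's formula produces a local time at each free boundary, and integration over the reward turns these local times into the running cost.

LEMMA 2.4. *Let $C$ be a strategy and let $\rho\le\rho'$ be finite stopping times. For $0\le l\le n$,*
$$E_x[W_l(Y_\rho)-W_l(Y_{\rho'})]=E_x\sum_i\int_\rho^{\rho'}\partial_i\Phi_l\big(p(Y_t,g_i(Y^i_t))\big)\,c_i(Y^i_t)\,I(0<Y^i_t<1)\,dC_i(t). \tag{2.14}$$

PROOF. By Lemma A.1, the $Y^i$ are orthogonal bounded continuous martingales. Let $L^a(Y^i)$ denote their local times.

Fix $\gamma>0$. If $\gamma\ge g_i(0+)$, then $p_i(Y^i,\gamma)=Y^i$. Otherwise, with $a=a_i(\gamma)\in(0,1)$, Tanaka's formula gives
$$dp_i(Y^i_t,\gamma)=\frac{I(Y^i_t>a)}{1-a}\,dY^i_t+\frac{dL^a_t(Y^i)}{2(1-a)}.$$
Since $\Phi_l$ is affine in each variable and the $Y^i$ are orthogonal, Itô's formula for $\Phi_l(p(Y_t,\gamma))$ has no second order terms. The stochastic integrals have bounded integrands and so have mean zero. Thus
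$$E_x[\Phi_l(p(Y_{\rho'},\gamma))-\Phi_l(p(Y_\rho,\gamma))]=\sum_{i:\,\gamma<g_i(0+)}E_x\int_\rho^{\rho'}\frac{\partial_i\Phi_l(p(Y_t,\gamma))}{2(1-a_i(\gamma))}\,dL_t^{a_i(\gamma)}(Y^i).$$
For the same reasons, $\Phi_l(Y_t)$ is a bounded martingale.

We integrate over $\gamma$ and substitute $\gamma=g_i(a)$ in the $i$th term. Then $d\gamma$ becomes $(1-a)m_i(a)\,da$, and the left-hand side of (2.14) equals
$$\frac12\sum_iE_x\int_0^1 m_i(a)\int_\rho^{\rho'}\partial_i\Phi_l\big(p(Y_t,g_i(a))\big)\,dL^a_t(Y^i)\,da .$$
The extended occupation times formula states that, outside one null set,
$$\int\!\!\int\psi(t,a)\,dL^a_t(Y^i)\,da=\int\psi(t,Y^i_t)\,d[Y^i]_t$$
for all Borel $\psi\ge0$ [Revuz and Yor (1999), Chapter VI, Exercise (1.15)]. Together with (A.1) and $m_i\sigma_i^2=2c_i$, this yields (2.14). □

We have $W_0(x)=\sum_ie_i(x_i)$, where $e_i(y)=\int_0^\infty(y-p_i(y,\gamma))\,d\gamma$ vanishes at 0 and 1. Lemma 2.3(ii) and the case $n=1$, $l=0$ of Lemma 2.4 give
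$$e_i(y)=E_y[\Gamma_i;\Gamma_i<\infty]=E_y\int_0^{\zeta_i}c_i(X^i_s)\,ds. \tag{2.15}$$
The last expression is unchanged by reflection, so $\bar W_0=W_0$.

PROOF OF THEOREM 2.1. (1) We show that $v_k=0$ on $D_k$. Suppose that $k$ coordinates of $x$ equal 1. The same coordinates of $p(x,\gamma)$ equal 1. Hence $\Phi_k=\Phi_0-k$ at both points, and $W_k(x)=W_0(x)$. The vectors $1-x$ and $\bar p(x,\gamma)$ have fewer than $\bar k$ nonzero coordinates, so $\bar W_{\bar k}(x)=0$. The other case is symmetric.

(2) Let $\rho$ be a finite stopping time, and suppose that $\rho'=\rho\vee\tau_k$ is finite. We apply Lemma 2.4 to $W_0$ and $W_k$, and its barred version to $\bar W_{\bar k}$. Since $v_k(Y_{\rho'})=0$, we obtain
$$E_x\sum_i\int_\rho^{\rho'}c_i(Y^i_t)\,dC_i(t)=E_xv_k(Y_\rho)+E_x\sum_i\int_\rho^{\rho'}\pi_i(Y_t)c_i(Y^i_t)\,dC_i(t). \tag{2.16}$$
For $\rho=0$ this is (2.12). If $\tau_k=\infty$ with positive probability, then on this event some process is run forever after its absorption. Both sides of (2.12) are then infinite.

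(3) It remains to check that, for $x\notin D_k$,
$$\pi_i(x)=0\quad\Longleftrightarrow\quad i\in A_k(x). \tag{2.17}$$
For $0<x_i<1$ this follows from (2.9) and Lemma 2.3(ii). If $x_i=0$, then $g_i(x_i)=\infty$, while at least $k$ coordinates of $x$ are positive. So $i\notin A_k(x)$, in agreement with $\pi_i(x)=1$. The case $x_i=1$ is symmetric. □

We now compute the cost of the allocation $S^k$.

LEMMA 2.5. *We have $E_x\sum_i\int_0^{S^k_i}c_i(X^i_s)\,ds=v_k(x)$.*

PROOF. Only one of $\Gamma_*$, $\bar\Gamma_*$ is finite. By (2.15) and symmetry, it therefore suffices to prove
$$\sum_iE_x\Big[\int_{\alpha_i(\Gamma_*)}^{\zeta_i}c_i(X^i_s)\,ds;\ \alpha_i(\Gamma_*)<\infty\Big]=W_k(x). \tag{2.18}$$
Let $U_i$ be the $k$th smallest of the $\Gamma_j$ with $j\ne i$, where $U_i=\infty$ if $k=n$. The events $\{\Gamma_i>\Gamma_*\}$ and $\{\Gamma_i>U_i\}$ coincide, and $U_i=\Gamma_*$ on them. Hence $\alpha_i(\Gamma_*)=\alpha_i(U_i)$. Moreover, $U_i$ is independent of $X^i$.

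On $\{\alpha_i(u)<\infty\}$, the variable $\Gamma_i$ is the supremum of $g_i(X^i_s)$ over $s\ge\alpha_i(u)$. We condition on $U_i$ and use the strong Markov property with both expressions in (2.15). This shows that the $i$th term in (2.18) equals $E_x[\Gamma_i;\Gamma_*<\Gamma_i<\infty]$.

Let $M_\gamma=\#\{i:\Gamma_i\le\gamma\}$ and $M=\#\{i:\Gamma_i<\infty\}$. Almost surely the $\Gamma_i$ have no ties in $(0,\infty)$, and then
$$\sum_i\Gamma_iI(\Gamma_*<\Gamma_i<\infty)=\int_0^\infty[(M-k)^+-(M_\gamma-k)^+]\,d\gamma .$$
By Lemma 2.3(ii), the expectation of the right-hand side is $W_k(x)$. □

LEMMA 2.6. *Let $\rho$ be a finite stopping time, and let $C$ follow the $k$-rule on $[\rho,\rho']$, where $\rho'=\rho\vee\tau_k$. Then*
$$C(\rho')=C(\rho)+S^k(\Theta_{C(\rho)}X)\qquad\text{a.s.}$$

PROOF. In this proof, $\zeta_i,\alpha_i,\Gamma_*$ and $S^k$ refer to the shifted paths. By (2.17), no absorbed process is run between $\rho$ and $\rho'$. Thus $C_i(\rho')-C_i(\rho)\le\zeta_i$, and $\rho'$ is finite.

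Suppose that $C_i(\rho')-C_i(\rho)>\alpha_i(\Gamma_*)$. The set $\{g_i>\Gamma_*\}$ is either relatively open or the absorbing point 0. Hence $g_i(Y^i_t)>\Gamma_*$ on a subset of $[\rho,\rho']$ of positive $dC_i$-measure. But $k$ of the processes satisfy $g_j(Y^j_t)\le\Gamma_*$ for all $t\ge\rho$. This contradicts (2.11). The same argument applies to $\bar\alpha_i(\bar\Gamma_*)$, so $C(\rho')\le C(\rho)+S^k$.

By (2.16), the expected cost of going from $C(\rho)$ to $C(\rho')$ is $E_xv_k(Y_\rho)$. By Lemmas A.1 and 2.5, the expected cost of going from $C(\rho)$ to $C(\rho)+S^k$ is the same. Since $c_i>0$, the two endpoints coincide a.s. □

The $k$-rule does not by itself define a strategy, because ties force infinitely many switches. We construct one path by path. Call a measurable allocation $C(t,\omega)$, increasing in $t$ and with $|C(t,\omega)|=t$, *nonanticipating* if
$$\omega'=\omega\text{ up to }C(t,\omega)+\delta\text{ for some }\delta>0\quad\Longrightarrow\quad C(t,\omega')=C(t,\omega). \tag{2.19}$$
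Such an allocation is a strategy by Lemma A.2.

LEMMA 2.7. *There is a nonanticipating allocation $C^k$ such that $\tau_k<\infty$ and $C^k(\tau_k)\le S^k$ whenever all $n$ paths are absorbed.*

PROOF. (1) *Construction.* For $u,\bar u\in[0,\infty)$ put
$$R_i(u,\bar u)=\alpha_i(u)\wedge\bar\alpha_i(\bar u),\qquad N(u,\bar u)=\#\{i:\bar\alpha_i(\bar u)<\alpha_i(u)\}.$$
The vector $R$ is increasing and right-continuous in $(u,\bar u)$, and $R_i\le\zeta_i$. The count $N$ increases in $u$ and decreases in $\bar u$. For $r\ge0$ define
$$u(r)=r\wedge\inf\{u\in[0,r]:N(u,r-u)\ge k\},\qquad \bar u(r)=r-u(r).$$

Let $r<r'$. If $u<u(r)$, then $N(u,r'-u)\le N(u,r-u)<k$. If $\bar u<\bar u(r)$, then $N(r'-\bar u,\bar u)\ge N(r-\bar u,\bar u)\ge k$. So both $u(r)$ and $\bar u(r)$ are increasing. Their sum is $r$, and hence they are continuous.

It follows that $Z(r)=R(u(r),\bar u(r))$ is increasing and right-continuous. Set $Z(0-)=0$ and $Z(\infty)=(\infty,\dots,\infty)$. We fill each jump from $Z(r-)$ to $Z(r)$ by raising the coordinates one after another, in the order $1,\dots,n$. Let $C^k(t)$ be the point of the resulting curve with $|C^k(t)|=t$. Thus, with $r=\inf\{r':|Z(r')|\ge t\}$, there is a $j$ such that
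$$C^k(t)=\big(Z_1(r),\dots,Z_{j-1}(r),s,Z_{j+1}(r-),\dots,Z_n(r-)\big),\qquad Z_j(r-)\le s\le Z_j(r). \tag{2.20}$$
All these quantities are measurable, since by monotonicity they are determined by rational values of the parameters.

(2) *Proof of (2.19).* Let $\omega'=\omega$ up to $C^k(t,\omega)+\delta$, and let $r$ be as in (2.20) for $\omega$. Take $r'<r$. By right-continuity, there is an $\eta>0$ such that, for $\omega$,
$$R_i(u(r')+\eta,\bar u(r')+\eta)<C^k_i(t)+\delta\qquad\text{for all }i.$$
So $R$ and $N$ take the same values for $\omega$ and $\omega'$ at all points below $(u(r')+\eta,\bar u(r')+\eta)$. The function $u\mapsto N(u,r'-u)$ is monotone, so the place where it passes the level $k$ is determined locally. Therefore $u(r')$ and $Z(r')$ are the same for both paths.

Consequently $Z(r-)$ is the same for both paths. If $r<\infty$, so is $(u(r),\bar u(r))$, by continuity. In either case $Z_i(r)\wedge(C^k_i(t,\omega)+\delta)$ is the same for both paths. Now (2.20) gives $C^k(t,\omega')=C^k(t,\omega)$.

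(3) *The curve stays below $S^k$.* Let all paths be absorbed. If $u\ge\Gamma_*$, then $k$ processes have $\alpha_i(u)=\infty$ and end at 1, so $N(u,\bar u)\ge k$ for every $\bar u$. Likewise, $\bar u\ge\bar\Gamma_*$ implies $N(u,\bar u)\le n-\bar k<k$. Hence $u(r)\le\Gamma_*$ and $\bar u(r)\le\bar\Gamma_*$, which gives $Z(r)\le S^k$ for all finite $r$.

(4) *The curve reaches a decision.* Suppose that $\Gamma_*<\infty$, and take $r\ge\Gamma_*+\max_i\bar g_i(1-)$. For $u\le\Gamma_*$, the time $\bar\alpha_i(r-u)$ is the hitting time of 1. So $N(u,r-u)=\#\{i:\Gamma_i\le u\}$, and $u(r)=\Gamma_*$. At $Z(r)$, every process with $\Gamma_i\le\Gamma_*$ has reached 1, and there are at least $k$ of them.

Suppose instead that $\bar\Gamma_*<\infty$, and take $r\ge\bar\Gamma_*+\max_ig_i(0+)$. Then $N(r-\bar u,\bar u)=\#\{i:\bar\Gamma_i>\bar u\}$ for $\bar u\le\bar\Gamma_*$. Hence $\bar u(r)=\bar\Gamma_*$, and at least $\bar k$ processes have reached 0 at $Z(r)$. □

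PROOF OF THEOREM 2.2. Lemmas 2.5 and 2.7 give $J(x,C^k)\le v_k(x)$. By Theorem 2.1, $C^k$ is optimal and follows the $k$-rule. The last assertion is Lemma 2.6 with $\rho=0$. □

**3. Investigation of the case of identical diffusions.** Throughout this section all $\sigma_i$ coincide, and the starting point $x$ is arbitrary. We use the results of Section 2 with $c_i\equiv1$. Following the $k$-rule now means running only processes whose current value is the $k$th largest.

3.1. *Stochastic minimality for symmetric functions.* Suppose that we want to know $\varphi(M)$, where $M$ is the number of processes that end at 1 and $\varphi$ is a nonconstant function on $\{0,\dots,n\}$. Let
$$K=\{k:\varphi(k)\ne\varphi(k-1)\}=\{k_1,\dots,k_d\},$$
listed in any order. The current state determines $\varphi(M)$ if and only if it lies in $D_K=\bigcap_{k\in K}D_k$. The decision time is therefore $\tau_K=\max_{k\in K}\tau_k$.

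Put $\rho_0=0$ and $\rho_l=\rho_{l-1}\vee\tau_{k_l}$. An *order statistic strategy* is a strategy that follows the $k_l$-rule on $[\rho_{l-1},\rho_l]$ for $l=1,\dots,d$. For an allocation $s$, define the occupation measure
$$\Lambda(s)(B)=\sum_i\int_0^{s_i\wedge\zeta_i}I(X^i_r\in B)\,dr,\qquad B\subseteq[0,1]\text{ Borel}.$$
We write $\Lambda^C=\Lambda(C(\tau_K))$.

THEOREM 3.1. *An order statistic strategy exists. Let $C^*$ be any such strategy, and let $C$ be any strategy with $\tau_K<\infty$ a.s. Then the laws of $\Lambda^{C^*}$ and $\Lambda^C$ have a coupling in which*
$$\Lambda^{C^*}(B)\le\Lambda^C(B)\qquad\text{for all Borel sets }B .$$

COROLLARY 3.2. *For every strategy $C$ and every $t\ge0$,*
$$P_x(\tau_K^{C^*}\le t)\ge P_x(\tau_K^C\le t).$$
*In particular, for all $n$ and $k$, running the $k$th largest process stochastically minimizes $\tau_k$.*

REMARKS. (i) The last statement is the conjecture of Jacka, Warren and Windridge (2011). By Theorem 2.1, only strategies that follow the $k$-rule have this property. By Theorem 2.2, the minimal decision time is $\sum_iS^k_i$.

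(ii) Theorem 3.1 shows that $C^*$ stochastically minimizes the total cost for every common cost function $c\ge0$ at once.

(iii) For diffusions with different coefficients, our results cover a single threshold and the expected cost only.

We prove Theorem 3.1 by comparing strategies on a grid (Lemma 3.3) and then removing the grid (Lemmas 3.4 and 3.5).

3.2. *Comparison on a grid.* For each $\varepsilon>0$, fix a finite grid in $[0,1]$ of mesh at most $\varepsilon$ that contains $0,1,x_1,\dots,x_n$. A *step* from an interior grid point $y$ is a path of the diffusion started at $y$ and stopped on reaching a neighboring grid point. Denote its law by $Q_y$.

Up to absorption, each $X^i$ consists of finitely many steps. Let $\eta_\varepsilon$ be the longest duration among all these steps. The paths are continuous and are not constant on any interval before absorption, so $\eta_\varepsilon\to0$ a.s.

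A *grid rule* repeatedly either stops or selects a process that is not absorbed and performs its next step. We require that, given the earlier selections and steps and the present selection, the step has law $Q_y$, where $y$ is the position of the selected process. The occupation measure of a grid rule is the sum of the occupation measures of its steps.

LEMMA 3.3. *Consider two grid rules started at $x$. Suppose that the first selects a process only if it is the $k$th largest for some $k\in K$, and that the second ends in $D_K$. Then the rules can be coupled so that the occupation measure of the first is dominated by that of the second.*

PROOF. At each interior grid point $y$, place a stack of steps $\xi(y,1),\xi(y,2),\dots$ with law $Q_y$, all independent. A grid rule can be realized on these stacks as follows. Its decisions are drawn from their conditional laws given the past, using independent randomization. A process selected at $y$ performs the first unused step of the stack at $y$. This step has law $Q_y$ given the past, so the law of the rule is unchanged.

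We realize each of the two rules in this way on the same stacks. Let $\nu(y)$ be the total number of steps that the second rule uses at $y$. It suffices to show that the first rule never uses more.

Suppose otherwise, and consider the first moment at which it is about to use a step $\xi(y,\nu(y)+1)$. At this moment it has used exactly $\nu(y)$ steps at $y$ and at most $\nu(z)$ steps at every other point $z$.

For either rule, the number of processes above $y$ equals its initial value, plus the number of upward steps used at $y$, minus the number of downward steps used at the upper neighbor of $y$. So the first rule now has at least as many processes above $y$ as the second rule has at its end. The same holds for the number of processes below $y$.

The second rule ends in $D_K$. For each $k\in K$, the first rule therefore has at least $k$ processes above $y$ or at least $n-k+1$ below $y$. A process at $y$ is then not the $k$th largest for any $k\in K$. This is a contradiction. □

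3.3. *Passage to the limit.* We first approximate an arbitrary strategy.

LEMMA 3.4. *Let $C$ be a strategy with $\tau_K<\infty$ a.s., and let $S=C(\tau_K)$. There is a grid rule that ends in $D_K$ and runs $X^i$ for a total time $T_i$ with*
$$S_i\wedge\zeta_i\le T_i\le S_i\wedge\zeta_i+\eta_\varepsilon .$$

PROOF. For $j\in\{0,1,\dots\}^n$, let $\theta_i(j)$ be the time at which $X^i$ completes $j_i$ steps, provided that it is not absorbed by then. Otherwise let $\theta_i(j)=\infty$. Then $\theta(j)$ is a stopping point, and so is $S$, by Lemma A.1.

Suppose that the rule has made $j_i$ steps with $X^i$, for each $i$. If $S\le\theta(j)$, it stops. Otherwise
$$t=\sup\{t':C(t')\le\theta(j)\}<\tau_K,$$
and by continuity $C_i(t)=\theta_i(j)$ for some $i$. The rule selects the smallest such $i$.

If $\theta'$ and $\theta$ are stopping points, then $\{\theta'\le\theta\}$ and the restriction of $\theta'$ to this event are $\mathcal F_\theta$-measurable. We apply this to $S$ and to $C(t')$ with rational $t'$. It follows that the decision taken at $j$ is $\mathcal F_{\theta(j)}$-measurable. By induction, so are the event that $j$ is reached and the history on that event. Lemma A.1(i) now shows that we have a grid rule.

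The rule stops at the latest when all processes are absorbed. At its end $T_i\ge S_i\wedge\zeta_i$ for all $i$, so the final state lies in $D_K$. Each step of $X^i$ begins at a time not exceeding $S_i\wedge\zeta_i$, which gives the upper bound. □

Next, let $C^\varepsilon$ be the following grid rule. In stage $l=1,\dots,d$, it makes steps with the $k_l$th largest process until the state is in $D_{k_l}$. Ties are broken by the smallest label. If we let it run $X^1$ after the last stage, $C^\varepsilon$ is also a strategy. Let $T^{\varepsilon,l}$ be its allocation at the end of stage $l$.

LEMMA 3.5. *Let $C^*$ be an order statistic strategy and $T^l=C^*(\rho_l)$. Then $T^{\varepsilon,l}\to T^l$ in $L^1$ as $\varepsilon\to0$, for $l=0,\dots,d$.*

PROOF. We use induction on $l$, the case $l=0$ being trivial. Neither strategy runs an absorbed process during these stages, so the $i$th coordinates of all the allocations are bounded by the integrable variable $\zeta_i$. Write $k=k_l$. By passing to subsequences, we may assume that $T^{\varepsilon,l-1}\to T^{l-1}$ a.s.

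Consider the event that at least $k$ processes end at 1. Let $a>0$ be the $k$th largest of the numbers $\min\{X^j_s:s\ge T^{l-1}_j\}$. Define $a^\varepsilon$ in the same way from $T^{\varepsilon,l-1}$. Then $a^\varepsilon\to a$. By Lemma 2.6,
$$T^l_i=\zeta_i\wedge\inf\{s>T^{l-1}_i:X^i_s<a\}.$$

During stage $l$ of $C^\varepsilon$, the $k$th largest position is at least $a^\varepsilon$. So no step made in this stage goes below $a^\varepsilon-\varepsilon$. If $s>T^{l-1}_i$ and $X^i_s<a$, it follows that $T^{\varepsilon,l}_i<s$ for small $\varepsilon$. Therefore
$$\limsup_{\varepsilon\to0} T^{\varepsilon,l}_i\le T^l_i .$$
On the complementary event the argument is symmetric. By dominated convergence, $E_x(T^{\varepsilon,l}_i-T^l_i)^+\to0$.

On the other hand, (2.16) gives an inequality for $C^\varepsilon$ and an equality for $C^*$. Since $v_k$ is continuous,
$$E_x|T^{\varepsilon,l}|\ge E_x|T^{\varepsilon,l-1}|+E_xv_k(X_{T^{\varepsilon,l-1}})\longrightarrow E_x|T^{l-1}|+E_xv_k(X_{T^{l-1}})=E_x|T^l| .$$
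Hence $E_x(T^l_i-T^{\varepsilon,l}_i)^+\to0$ as well. □

PROOF OF THEOREM 3.1. Start with the allocation $C^{k_1}$ of Lemma 2.7. At time $\rho_{l-1}$, $l\ge2$, switch to $C^{k_l}$ applied to the shifted paths. By Lemma A.2 this defines a strategy. By Lemma A.1(i) and the proof of Theorem 2.2, it is an order statistic strategy.

Now let $C^*$ and $C$ be as in the theorem. Apply Lemma 3.3 to $C^\varepsilon$ and the grid rule of Lemma 3.4. This gives an ordered coupling of $\Lambda(T^{\varepsilon,d})$ and $\Lambda(T)$.

The total variation distance between $\Lambda(s)$ and $\Lambda(s')$ is at most $\sum_i|s_i\wedge\zeta_i-s'_i\wedge\zeta_i|$. By Lemmas 3.5 and 3.4, the two marginals therefore converge in law to $\Lambda^{C^*}$ and $\Lambda^C$. This convergence holds in the Polish space of finite measures on $[0,1]$ with the weak topology. So the couplings are tight. The set $\{(\lambda,\lambda'):\lambda\le\lambda'\}$ is closed, and any limit point is a coupling with the required property. □

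PROOF OF COROLLARY 3.2. After time $t$, modify $C$ so that it runs the processes to absorption one after another. The result is a strategy by Lemma A.2. Its decision time is finite, and the event $\{\tau_K\le t\}$ is unchanged. The total mass of $\Lambda^C$ is at most $\tau_K^C$, with equality for $C^*$. The claim now follows from Theorem 3.1. □

## APPENDIX

The following facts on multiparameter time changes are standard in kind [cf. Mandelbaum (1987)]. We prove them in the form used above.

LEMMA A.1. (i) *Let $\theta$ be a stopping point. Given $\mathcal F_\theta$, the shifted process $\Theta_\theta X$ has law $P_{X_\theta}$.*

(ii) *For any strategy, the $Y^i$ are continuous $(\mathcal F_{C(t)})$-martingales, $[Y^i,Y^j]=0$ for $i\ne j$, and*
$$d[Y^i]_t=\sigma_i^2(Y^i_t)\,I(0<Y^i_t<1)\,dC_i(t). \tag{A.1}$$

(iii) *If $\rho$ is a finite stopping time for $C$, then $C(\rho)$ is a stopping point.*

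PROOF. (i) The map $x\mapsto P_x$ is weakly continuous. Indeed, a diffusion started near $y$ hits $y$ after a short time, without moving far, with probability close to 1. From then on it has the law of the diffusion started at $y$.

Let $\theta^m_i$ be the smallest multiple of $2^{-m}$ that is strictly larger than $\theta_i$, with $\theta^m_i=\infty$ if $\theta_i=\infty$. For $A\in\mathcal F_\theta$ we have $A\cap\{\theta^m=s\}\in\mathcal F^0_s$. Independence and the ordinary Markov property give
$$E_x[F(\Theta_{\theta^m}X);A]=E_x[E_{X_{\theta^m}}F;A]$$
for bounded continuous $F$. It remains to let $m\to\infty$.

(ii) By (i), the conditional expectations of
$$X^i_\infty,\qquad X^i_\infty X^j_\infty\ \ (i\ne j),\qquad (X^i_\infty)^2-[X^i]_\infty$$
given $\mathcal F_{C(t)}$ are $Y^i_t$, $Y^i_tY^j_t$ and $(Y^i_t)^2-[X^i]_{C_i(t)}$, respectively. These processes are therefore martingales, which proves (ii).

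(iii) Since $C$ is continuous and increasing,
$$\{C(\rho)\le s\}=\bigcap_{\delta>0}\ \bigcup_{q\in\mathbb Q_+}\{\rho\le q\}\cap\{C(q)\le s+\delta\}.$$
The union belongs to $\mathcal F_{s+\delta}$ and decreases as $\delta\downarrow0$. So the intersection belongs to $\mathcal F_s$. □

LEMMA A.2. *A nonanticipating allocation $C^\circ$ is a strategy. Moreover, let $C$ be a strategy and $\rho$ a finite stopping time for it. Then*
$$C'(t)=\begin{cases}C(t),&t<\rho,\\ C(\rho)+C^\circ(t-\rho,\Theta_{C(\rho)}X),&t\ge\rho,\end{cases}$$
*is a strategy.*

PROOF. By (2.19), the event $\{C^\circ(t)\le s\}$ is unchanged if the paths are stopped at $s+\delta$. It thus belongs to $\mathcal F^0_{s+\delta}$ for every $\delta>0$.

For the second claim, $\{t<\rho\}\cap\{C(t)\le s\}\in\mathcal F_s$ because $\rho$ is a stopping time. The event $\{\rho\le t,\ C'(t)\le s\}$ is contained in $\{C(\rho)\le s\}$. On the latter, $C(\rho)$ and $\rho=|C(\rho)|$ are $\mathcal F_s$-measurable by Lemma A.1(iii). By (2.19), we may again stop the paths at $s+\delta$ in the argument of $C^\circ$ without changing the event. It therefore belongs to $\mathcal F_{s+\delta}$ for every $\delta>0$, and hence to $\mathcal F_s$. □
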